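\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Steady generalized Ricci solitons as singularity models]{Steady Generalized Ricci Solitons as Singularity Models in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, apart from a discrete set of parameters, every $SO(3)$-invariant steady generalized Ricci soliton on $\R^3$ with negative dilaton constant is the blow-up limit of a finite-time singularity of the generalized Ricci flow on $S^3$. This flow therefore has a continuum of steady singularity models in dimension three, some of which have negative Ricci curvature in places.
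\end{abstract}

\maketitle

\section{Introduction}

A family of metrics $g(t)$ and closed $3$-forms $H(t)$ solves the \textit{generalized Ricci flow} if
\begin{equation}\label{eq:flow}
\partial_tg=-2\Ric+\tfrac12H^2,\qquad \partial_tH=-dd^*H,
\end{equation}
where $H^2_{ij}=H_{ikl}H_j{}^{kl}$. A \textit{steady gradient soliton} is a triple $(g,H,f)$ with
\[
\Ric-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+i_{\nabla f}H=0.
\]
Under \eqref{eq:flow} it moves by diffeomorphisms. We call it a \textit{singularity model} if this motion is a smooth pointed limit of parabolic rescalings of one solution of \eqref{eq:flow}, on a closed manifold, at a finite singular time.

On $\R^3$, the $SO(3)$-invariant steady solitons with $H\neq0$ form one family $(g_\lambda,H_\lambda)$ up to homothety. Here $H_\lambda=\sqrt2e^f\,dV$, $f$ vanishes at the origin, and $\lambda=\Delta f-|\nabla f|^2+2e^{2f}$ is the dilaton constant. Podest\`a and Raffero \cite{PR} proved completeness for $\lambda<-25/2$, and Cochran and Womack \cite{CW} proved it for all $\lambda\le0$. One main reason to study such solitons is the expectation that they describe singularities. We prove that they do.

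\begin{thm}\label{thm:main}
There is a bounded set $\Lambda\subset(-\infty,0)$, which can accumulate only at $0$, with the following property. For every $\lambda\in(-\infty,0)\setminus\Lambda$ there is a smooth $SO(3)$-invariant generalized Ricci flow $(S^3,g(t),H(t))$, $t\in[t_0,0)$, such that as $t\to0$:
\begin{itemize}
\item[(a)] Both $\max|\Rm|$ and $\max|H|^2$ are comparable to $|t|^{-3/2}$. In particular, the singularity is of Type II.
\item[(b)] Rescaled by $|t|^{-3/2}$ at either pole, the flow converges smoothly to a homothetic copy of the steady soliton $(g_\lambda,H_\lambda)$.
\item[(c)] Rescaled by $|t|^{-1}$ at the equator, the flow converges smoothly to the round shrinking cylinder with $H=0$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:negative}
If $\lambda\in(-\infty,0)\setminus\Lambda$ is close to $0$, then the flow of Theorem \ref{thm:main} satisfies $\min\Ric\le-c\max|\Rm|$ for some $c>0$ and all $t$ near $0$.
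\end{thm}

The set $\Lambda$ has a geometric meaning. It consists of the critical points of the scale-invariant total flux $\lambda\mapsto|\lambda|\int_{\R^3}H_\lambda$. The solitons are pairwise non-homothetic, since $R/|H|^2=(5-\lambda)/12$ at the origin, where $|H|$ is largest. So Theorem \ref{thm:main} gives uncountably many singularity models. By Theorem \ref{thm:negative}, Hamilton--Ivey pinching can fail even when the Type I blow-up is a round cylinder.

The Ricci flow behaves differently. By Perelman's noncollapsing theorem and Brendle's theorem \cite{Brendle}, Bryant's soliton \cite{Bryant} is its only nonflat steady singularity model in dimension three. Type II singularities on spheres were obtained by Gu and Zhu \cite{GZ}. Angenent, Isenberg and Knopf \cite{AIK} constructed degenerate neckpinches modeled on the Bryant soliton, following work of Angenent and Vel\'azquez on mean curvature flow \cite{AV}.

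For the generalized flow, Li and Ye \cite{LY} found the first singularity model with $H\ne0$, a shrinking cylinder. Further complete steady solitons, with cylindrical symmetry, are due to Pino Carmona \cite{Carmona}. To our knowledge, no steady soliton with $H\neq0$ was known to be a singularity model.

From \cite{AV,AIK} we take the picture of a neck governed by a heat polynomial and closed off by steady tips, and the use of the orbit radius as a coordinate. Two further ingredients are needed here. First, a tip can carry torsion only if the flux it encloses shrinks at exactly the rate of its area. Along our neck the squared radius varies like $-s^4$, and the tip that reaches position $s$ has area of order $s^6$. The enclosed flux approximately solves the heat equation, so it too can be made to vary like $s^6$, with a coefficient that selects the soliton. Second, the equations form a system and the tip is not known to be stable, so the barriers of \cite{AIK} do not apply there. We use a Liouville theorem, a blow-up argument of a standard kind, and a continuation argument in the final time.

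\subsection*{AI Use Disclosure:} This paper was written by an AI model and has not been refereed.

\section{Results}

The proof of Theorem \ref{thm:main} occupies this section. We begin with the equations. Write
\[
g=ds^2+q\,g_{S^2},\qquad H=\sqrt2\,u\,dV=db,\qquad b=\sqrt2\,\Phi\,\omega,
\]
where $\omega$ is the area form of $S^2$. Thus $\Phi_s=uq$, and $\Phi=0$ at a pole. Put $\phi=\sqrt q$ and $w=q_s$. Since $H^2=4u^2g$, the flow \eqref{eq:flow} reads
\begin{gather*}
q_t=q_{ss}-2+2u^2q,\qquad \Phi_t=\Phi_{ss}-\frac{q_s}{q}\Phi_s,\\
\partial_t(ds)=\Big(\frac{q_{ss}}q-\frac{q_s^2}{2q^2}+u^2\Big)ds.
\end{gather*}
Set $Q=q+2t$. We use three choices of coordinates. In each of them the equations follow from those above by the chain rule.

Suppose first that $q$ and $\Phi$ are even in the signed distance $s$ from an equator. At fixed $s$,
\begin{equation}\label{eq:neck}
\begin{gathered}
Q_t-Q_{ss}=-JQ_s+\frac{2\Phi_s^2}{q},\qquad \Phi_t-\Phi_{ss}=-\Big(J+\frac{Q_s}q\Big)\Phi_s,\\
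J=\frac{Q_s}{q}+\int_0^s\frac{Q_s^2+2\Phi_s^2}{2q^2}\,ds.
\end{gathered}
\end{equation}
Where $w>0$ we may use $Q$ as the coordinate. At fixed $Q$,
\begin{equation}\label{eq:cap}
\begin{split}
w_t&=w^2\Big(w_{QQ}-\frac{w_Q}q+\frac w{2q^2}+\frac{2w_Q\Phi_Q^2+4w\Phi_Q\Phi_{QQ}}{q}-\frac{3w\Phi_Q^2}{q^2}\Big),\\
\Phi_t&=w^2\Big(\Phi_{QQ}-\frac{\Phi_Q}q-\frac{2\Phi_Q^3}{q}\Big).
\end{split}
\end{equation}
To pass to fixed $q$, one adds $2w_q$ and $2\Phi_q$ to the right-hand sides.

Finally, near a pole write $\phi_s^2=v=1-qX$ and $\Phi=q^{3/2}\Pi$. Regard $X$ and $\Pi$ as smooth radial functions of $y\in\R^5$, with $|y|^2=q$. Put $Y=3\Pi+y\cdot\nabla\Pi$ and $Z=2X+y\cdot\nabla X$. At fixed $q$,
\begin{equation}\label{eq:pole}
\begin{split}
X_t&=v\Delta X-4v^2Y\Delta\Pi+\tfrac12Z^2+XZ+vY^2Z,\\
\Pi_t&=v\Delta\Pi+XY-vY^3.
\end{split}
\end{equation}
The sectional curvatures are $X$ and $Z/2$, and $u=\sqrt v\,Y$. The systems \eqref{eq:cap} and \eqref{eq:pole} have triangular principal part, so parabolic estimates apply to the second unknown and then to the first.

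\subsection{Steady/tip profiles}
We scale the solitons to have dilaton constant $-4$, and parametrize them by $\mu=u(0)\in\R$, so that $u=\mu e^f$. For $\mu>0$ this is a homothetic copy of $(g_\lambda,H_\lambda)$ with $\lambda=-4/\mu^2$. For $\mu=0$ it is the Bryant soliton. In this subsection $s$ is the distance from the origin. By \cite[Section 2.1]{CW} and \cite{Bryant}, the solution exists for all $s\ge0$, the function $h=w/q-f_s$ is positive, and
\begin{equation}\label{eq:sol}
w_s=2+f_sw-2u^2q,\qquad h_s=-\frac{w^2}{2q^2}-u^2,\qquad h^2=4+\frac2q+\frac{w^2}{2q^2}+u^2 .
\end{equation}
At the origin the sectional curvature is $(5\mu^2+4)/6$, and $f_{ss}=-(4+2\mu^2)/3$.

\begin{lem}\label{lem:monotone}
We have $w>0$ for $s>0$. As $s\to\infty$, $w\to1$, $f_s\to-2$ and $u\to0$ exponentially.
\end{lem}

\begin{proof}
Put $x=\phi_s$, $z=\phi u$ and $p=3x-\phi h$, and let a dot denote $\phi\,d/ds$. Then \eqref{eq:sol} gives
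\begin{equation}\label{eq:xzp}
\dot x=1+x^2-x\phi h-z^2,\qquad \dot z=pz,\qquad \dot p=1-3z^2-4q-p(\phi h-x).
\end{equation}
Also $\phi h\ge\sqrt{2+2x^2}\ge1+x$. Near the origin,
\[
p+z^2=1-(\tfrac53+\tfrac1{12}\mu^2)q+O(q^2).
\]
At a point where $p\ge0$ and $p+z^2=1$, the derivative of $p+z^2$ is at most $-2z^4-4q<0$. Where $p\le0$, $z^2$ does not increase. Hence $\max(p,0)+z^2<1$ for all $s>0$. At a first zero of $x$ we would have $\dot x=1-z^2>0$, which is impossible. So $w=2\phi x>0$.

Let $a=w/(2q)$. By \eqref{eq:sol}, $h\ge2$ is decreasing. So $a$, $u$ and their derivatives are bounded for $s\geq1$, and $2a^2+u^2$ is integrable there. Thus $a,u\to0$. Since $a_s=1/q-ah-u^2$ and $q$ increases, $q\to\infty$. It follows that $h\to2$ and $f_s\to-2$. Then $u$ and $u^2q$ decay exponentially, and the first equation of \eqref{eq:sol} gives $w\to1$.
\end{proof}

We can therefore describe the soliton by functions $\bar w(q)$ and $\bar\Phi(q)$. They are stationary solutions of the flow at fixed $q$. Let $k(\mu)=\lim_{q\to\infty}\bar\Phi$.

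\begin{lem}\label{lem:flux}
As $q\to\infty$, for all $j\geq0$,
\[
\partial_q^j(\bar w-1)=O(q^{-1-j}),\qquad \partial_q^j(\bar\Phi-k)=O(e^{-7q/4}).
\]
The function $k$ is real analytic on $\R$ and $k'(0)>0$. Moreover, $\partial_\mu\bar w\to0$ and $\partial_\mu\bar\Phi\to k'(\mu)$ as $q\to\infty$.
\end{lem}

\begin{proof}
A smooth radial stationary solution of \eqref{eq:pole} is determined by $X(0)$ and $\Pi(0)$, and depends holomorphically on them. This follows by iteration from the formula
\[
U(\rho)=U(0)+\int_0^\rho\rho_1^{-4}\int_0^{\rho_1}\rho_2^4\,\Delta U\,d\rho_2\,d\rho_1
\]
for radial functions on $\R^5$. So on any bounded range of $q$, the soliton extends holomorphically to complex $\mu$ near a given real value. It satisfies
\[
w_q=\frac2w-h+\frac wq-\frac{2u^2q}w,\qquad u_q=\Big(\frac1q-\frac hw\Big)u,\qquad \Phi_q=\frac{uq}w,
\]
with $h$ given by the last equation of \eqref{eq:sol}. In the complex region $|w-1|\le1/20$, $|u|\le1/q$, these equations say
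\[
w_q=-\frac2w(w-1)+O(q^{-1}),\qquad u_q=\Big(-\frac2w+O(q^{-1})\Big)u,
\]
and $\operatorname{Re}(2/w)>1.9$. So the region is forward invariant for large $q$. By Lemma \ref{lem:monotone}, the solution enters it for all $\mu$ in a complex neighborhood of the given value.

Hence $w-1=O(q^{-1})$ and $u=O(e^{-1.8q})$, uniformly in that neighborhood. This gives the analyticity of $k$, and Cauchy's estimates give the limits of the $\mu$-derivatives. After $j$ differentiations, $\partial_q^jw$ solves a linear equation with coefficient $-2+O(q^{-1})$ and, inductively, with forcing $O(q^{-1-j})$. The derivative bounds follow. Finally, $k(\mu)=\mu\int_0^\infty e^fq\,ds$, so $k'(0)>0$.
\end{proof}

Define
\[
\Lambda=\{-4/\mu^2:\ \mu>0,\ k'(\mu)=0\}.
\]
By Lemma \ref{lem:flux}, $\Lambda$ is bounded and can accumulate only at $0$. For the rest of this section we fix $\mu>0$ with $k'(\mu)\neq0$, and write $k=k(\mu)$. Constants $c,C$ depend only on this soliton and on fixed choices of norms and cutoff functions.

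\subsection{Linearized/unstable modes}
Given a scale $A>0$, put $r=q/A$ and $\sigma=r/(1+r)$. We measure the deviation from the soliton by the pair $\eta=(\eta_1,\eta_2)$ defined by
\begin{equation}\label{eq:eta}
w=A^{1/2}\bar w(r)(1+\sigma\eta_1),\qquad \Phi=A\big(\bar\Phi(r)+\sigma^{3/2}\eta_2\big).
\end{equation}
Near a pole, $\eta$ is related to $(X,\Pi)$ by a smooth invertible change of variables. So $\eta$ is a smooth radial function on $\R^5$, with $r=|y|^2$.

Take $A=1$, and let $\eta_\tau=L\eta$ be the linearization at $\eta=0$ of the flow at fixed $q$. By \eqref{eq:cap}, \eqref{eq:pole} and Lemma \ref{lem:flux}, $L=\operatorname{diag}(L_1,L_2)+\mathcal K$. Here the $L_i$ are scalar elliptic operators with
\begin{equation}\label{eq:far}
L_i=\bar w^2\partial_r^2+\big(2+O(r^{-1})\big)\partial_r+O(r^{-2})\qquad(r\to\infty).
\end{equation}
The coefficients of $\mathcal K$ are $O(e^{-7r/4})$. Its only second order term acts on $\eta_2$ and occurs in the first component. In this subsection, H\"older and Sobolev norms for large $r$ are taken with respect to the coordinate $r$.

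\begin{lem}\label{lem:axis}
If $\eta\ne0$ is smooth, all its derivatives (including $\eta$ itself) are $O(e^{-3r/2})$, and $L\eta=\nu\eta$ with $\nu\in\mathbb C$, then $\nu$ is real and nonzero.
\end{lem}

\begin{proof}
We use the gradient structure of the flow \cite{OSW}, \cite[Chapter 6]{GFS}. Set
\begin{align*}
\mathcal E(g,b,f)&=\big(-2\Ric-2\nabla^2f+\tfrac12H^2,\ -d^*H-i_{\nabla f}H\big),\\
\mathcal G(V)&=(\mathcal L_Vg,\ i_VH).
\end{align*}
When $e^{-f}dV$ is held fixed, $\mathcal E$ is twice the $L^2(e^{-f}dV)$-gradient of the functional $\int(R-\frac1{12}|H|^2+|\nabla f|^2)e^{-f}dV$. Its linearization $\mathcal E'$ at the soliton, with $\delta f=\frac12\operatorname{tr}\delta g$, is therefore formally symmetric. For radial $V$, diffeomorphism invariance gives
\[
\mathcal E'\mathcal G(V)=-\mathcal G\big(\nabla(\operatorname{div}V-Vf)\big).
\]

The pair $\eta$ defines a smooth variation $\gamma=(\delta g,\delta b)$ on $\R^3$ with $\delta q=0$. Since $e^{-f}=e^{2r+o(r)}$, $\gamma$ lies in every weighted Sobolev space $H^j(e^{-f})$. The flow at fixed $q$ is $\partial_t(g,b)=\mathcal E+\mathcal G(V)$, where the radial field $V$ is determined pointwise by the condition $\partial_tq=0$. Hence $\nu\gamma=\mathcal E'\gamma+\mathcal G(V_1)$, where $V_1$ is radial and lies in every $H^j(e^{-f})$.

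For a radial field $V=\psi\,\partial_s$ we have $\|\mathcal G(V)\|\ge2\|\nabla V\|$. Also $\|\psi\|\le\|\psi_s\|$, because $h\geq2$ and
\[
\int h\psi^2e^{-f}dV=-2\int\psi\psi_se^{-f}dV .
\]
So there is an orthogonal decomposition $\gamma=\gamma^\perp+\mathcal G(V_0)$, with $\gamma^\perp$ orthogonal to $\mathcal G(V)$ for all radial $V\in H^1(e^{-f})$. By elliptic regularity, $V_0$ lies in every $H^j(e^{-f})$. Pairing the eigenvalue equation with $\gamma^\perp$ gives
\[
\nu\|\gamma^\perp\|^2=\langle\mathcal E'\gamma^\perp,\gamma^\perp\rangle\in\R.
\]
If $\gamma^\perp=0$, then $0=\delta q=V_0(q)$, so $V_0=0$ by Lemma \ref{lem:monotone}, and $\eta=0$. Thus $\nu$ is real.

A smooth radial solution of $L\eta=0$ is determined by $\eta(0)$, so these solutions form a space of dimension at most two. Differentiating the family $(A^{1/2}\bar w(q/A),A\bar\Phi(q/A))$ in $A$ and in $\mu$ gives two of them. By Lemma \ref{lem:flux}, their limits at infinity are $(\frac12,k)$ and $(0,k'(\mu))$. These vectors are independent, so no nonzero solution tends to zero. Hence $\nu\neq0$.
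\end{proof}

\begin{prop}\label{prop:liouville}
There is a finite dimensional $L$-invariant space $E$ of smooth radial pairs, with all derivatives $O(e^{-3r/2})$, on which all eigenvalues of $L$ are positive, and which has the following property. Every radial solution of $\eta_\tau=L\eta$ on $(-\infty,0]$ with $|\eta|\le C(1+r)^{-1/8}$ takes values in $E$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the space of radial $\eta$ for which $e^{3r/2}\eta$ is bounded in $C^{2,1/2}$. Let $S(\tau)$ be the solution operator of $\eta_\tau=L\eta$ on $\mathcal B$. By \eqref{eq:far}, there is a compactly supported $m\ge0$ with
\[
(L_i-m)e^{-3r/2}\le-\tfrac12e^{-3r/2}
\]
everywhere. By the maximum principle and Schauder estimates, the solution operator $S_0$ of $\operatorname{diag}(L_i-m)$ satisfies $\|S_0(\tau)\|\le Ce^{-\tau/2}$.

On $[0,1]$, the difference $(S(\tau)-S_0(\tau))\eta$ starts at zero and solves the diagonal system with a source $O(e^{-2r})\|\eta\|_{\mathcal B}$. At $\tau=1$ it is therefore $O(e^{-2r})\|\eta\|_{\mathcal B}$, together with three derivatives. So $S(1)-S_0(1)$ is compact, and the essential spectral radius of $S(1)$ is less than one.

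Let $E$ be the sum of the generalized eigenspaces of $S(1)$ for eigenvalues of modulus at least one. It is finite dimensional, and $S(\tau)=e^{\tau L}$ on it. By Lemma \ref{lem:axis}, the eigenvalues of $L|_E$ are positive. On the spectral complement, $S(\tau)$ decays exponentially. Hence an ancient solution which is bounded in $\mathcal B$ takes values in $E$.

It remains to improve the decay of the given solution. Its derivatives are bounded by interior estimates, so $(\partial_\tau-L_i)\eta_i=O(e^{-7r/4})$. Fix $K$ so large that $L_ie^{-3r/2}\le-\frac12e^{-3r/2}$ and $L_ir^{-1/16}<0$ for $r\ge K$. For large $C$, the function $\psi=\pm\eta_i-Ce^{-3r/2}$ is a subsolution on $r\ge K$ and is negative at $r=K$.

Suppose $\sup r^{1/16}\psi>0$. The supremum is approached in a bounded range of $r$. After translating in $\tau$ and passing to a limit, it is attained. This is impossible, since $r^{-1/16}$ is a strict supersolution. So $|\eta|\le Ce^{-3r/2}$, and $\eta$ is bounded in $\mathcal B$ by interior estimates.
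\end{proof}

Fix a linear map $\ell:C^0([0,R_0];\R^2)\to E$ which sends the restriction of each $e\in E$ to $e$. Such a map exists for large $R_0$, because restriction is then injective on $E$.

\subsection{Approximate/admissible solutions}
We now consider flows on $S^3$ for which $q$ and $\Phi$ are even in the signed distance $s$ from the equator. Time ranges over $[t_0,0)$, where $|t_0|$ is small. By symmetry it suffices to describe the half $s\le0$. Let $P_j=e^{t\partial_s^2}s^j$ be the heat polynomials, so that $P_4=s^4+12s^2t+12t^2$. Put
\[
\varrho=(s^2+|t|)^{1/2},\qquad \theta=\tfrac1{10}.
\]
For $|s|\le|t|^{1/4}$ we have $c\varrho^4\le|t|\le\varrho^2$.

In the neck we aim for $Q\approx-P_4$ and $\Phi\approx16kP_6$. For $s^2\gg|t|$ this means $w^2\approx16|Q|^{3/2}$ and $\Phi\approx kw^2$. Accordingly, from now on we define $\eta$ by \eqref{eq:eta} with the variable scale
\[
A=16|Q|^{3/2},\qquad\text{and we put}\qquad D=\sqrt{Aq}\;\partial_Q .
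\]
The pole is at $Q=-2|t|$. In the region $Q\le-|t|/20$, $A$ is comparable to $|t|^{3/2}$, and $r\le C|t|^{-1/2}$.

Call a flow \textit{admissible} on $[t_0,t_1]$ if it exists on this interval and satisfies the following conditions there.
\begin{itemize}
\item[(N)] For $|s|\le0.9|t|^{1/4}$,
\[
|Q+P_4|<\varrho^5,\quad |\partial_s(Q+P_4)|<\varrho^{7/2},\quad |\Phi|<\varrho^5,\quad|\Phi_s|<\varrho^4 .
\]
\item[(C)] On the cap $s\le-0.8|t|^{1/4}$, we have $\phi_s>0$ and $|\eta|+|D\eta|<|t|^\theta$.
\end{itemize}
An admissible flow satisfies
\begin{equation}\label{eq:crude}
q\ge\tfrac12|t|,\quad |Q|\le C\varrho^4,\quad |Q_s|\le C\varrho^3,\quad |\Phi|\le C\varrho^5,\quad|\Phi_s|\le C\varrho^4
\end{equation}
on the larger region $|s|\le|t|^{1/4}$. Indeed, on the additional part (C) gives $\partial_s|Q|^{1/4}=-1+o(1)$, hence $|Q|=(1+o(1))s^4$. It also gives $\Phi=O(|t|^{3/2})$ and $\Phi_s=w\Phi_Q=O(|t|^{1+\theta})$.

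Next we define the initial data. Choose even functions $\zeta_0,\zeta_2,\zeta_4,\zeta_6\in C_c^\infty(\R)$ with $\partial_s^i(e^{\partial_s^2}\zeta_j)(0)=\delta_{ij}$ for $i,j\in\{0,2,4,6\}$. Fix an even cutoff $\chi$, supported in $[-1,1]$ and equal to $1$ on $[-0.95,0.95]$. The parameter is
\[
\xi=(\alpha_0,\alpha_2,\alpha_4,\beta_0,\beta_2,\beta_4,\beta_6,e)\in\R^7\times E,\qquad|\xi|\le1 .
\]
At $t=t_0$, first set
\[
Q=-P_4+|t_0|^{23/8}\sum_j\alpha_j\zeta_j\Big(\frac s{\sqrt{|t_0|}}\Big),\qquad
\Phi=16kP_6+|t_0|^{27/8}\sum_j\beta_j\zeta_j\Big(\frac s{\sqrt{|t_0|}}\Big).
\]
On $-\frac32|t_0|\le Q\le-\frac1{20}|t_0|$ this defines a function $\eta$, which is $O(|t_0|^{1/2})$ together with all its $D$-derivatives. Cut this function off to zero between $Q=-\frac54|t_0|$ and $Q=-\frac32|t_0|$, and extend it by zero to the pole. Then add $|t_0|^\theta\chi(|t_0|^{1/4}r)\,e(r)$. By \eqref{eq:eta}, the result is a smooth pair $(g,H)$ on $S^3$, depending continuously on $\xi$. For $\xi=0$ it satisfies (N) and (C).

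By \cite[Chapter 5]{GFS}, \eqref{eq:flow} has a unique solution with these data, which exists as long as the curvature stays bounded. It keeps the symmetries, and depends continuously on the data by standard parabolic theory.

For an admissible flow, consider the functions
\[
F_1=\chi\big(s/|t|^{1/4}\big)(Q+P_4),\qquad F_2=\chi\big(s/|t|^{1/4}\big)(\Phi-16kP_6)
\]
of $s\in\R$, and their coefficients
\[
a_{i,j}(t)=\partial_s^j\big(e^{|t|\partial_s^2}F_i(\cdot,t)\big)(0).
\]
We use $j=0,2,4$ for $i=1$, and $j=0,2,4,6$ for $i=2$. Define
\[
\Xi(\xi,t_1)=\Big(\frac{a_{1,j}(t_1)}{|t_0|^{23/8-j/2}},\ \frac{a_{2,j}(t_1)}{|t_0|^{27/8-j/2}},\ \frac{\ell(\eta(\cdot,t_1))}{|t_0|^{\theta}}\Big)\in\R^7\times E .
\]
By construction, $\Xi(\xi,t_0)=\xi$. The main estimate is the following.

\begin{prop}\label{prop:apriori}
Let $|t_0|$ be sufficiently small. Suppose that $|\xi|\le1$, that the flow is admissible on $[t_0,t_1]$ for some $t_1\in[t_0,0)$, and that $\Xi(\xi,t_1)=0$. Then $|\xi|\le\frac12$, the upper bounds in {\rm(N)} and {\rm(C)} hold with their right-hand sides halved, and $|\Rm|+|H|^2\le C|t|^{-3/2}$ on $[t_0,t_1]$.
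\end{prop}

We assume these hypotheses throughout the next two subsections. All constants are independent of $t_0$, $t_1$ and $\xi$.

\subsection{Neck/parabolic region}

\begin{lem}\label{lem:neck}
We have $|\alpha|+|\beta|\le C|t_0|^{1/8}$. For $|s|\le0.9|t|^{1/4}$ and $j=0,1,2$,
\begin{equation}\label{eq:neckest}
|t|^{j/2}|\partial_s^j(Q+P_4)|\le C\varrho^{23/4},\qquad |t|^{j/2}|\partial_s^j(\Phi-16kP_6)|\le C\varrho^{27/4}.
\end{equation}
For $-0.9\le s/|t|^{1/4}\le-0.4$ we have $\phi_s>0$ and
\begin{equation}\label{eq:overlap}
|\eta|+|D\eta|\le C|t|^{3/16}.
\end{equation}
\end{lem}

\begin{proof}
We treat both functions at once. Let $(F,N,n)$ be $(F_1,6,6)$ or $(F_2,7,8)$, and write $a_j$ for the coefficients of $F$. Thus $j$ ranges over the even integers below $n$, and $n-2<N-\frac14<N\le n$.

By \eqref{eq:crude}, $|J|\le C\varrho^3/|t|$. So \eqref{eq:neck} gives
\[
F_t-F_{ss}=\mathcal S+\mathcal S',\qquad |\mathcal S|\le C\varrho^N/|t| .
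\]
The cutoff error $\mathcal S'$ is bounded, and is supported where $0.95\le|s|/|t|^{1/4}\le1$. For $t'\le t\le0$, put
\[
U^{t'}(\cdot,t)=e^{(t-t')\partial_s^2}(\mathcal S+\mathcal S')(\cdot,t'),\qquad U(\cdot,t)=e^{(t-t_0)\partial_s^2}F(\cdot,t_0).
\]
By Duhamel's formula,
\[
F=U+\int_{t_0}^tU^{t'}dt',\qquad a_j(t)=\partial_s^jU(0,0)+\int_{t_0}^t\partial_s^jU^{t'}(0,0)\,dt' .
\]
The heat kernel bounds give $|\partial_s^jU^{t'}(0,0)|\le C|t'|^{(N-j)/2-1}$. Here and below, the part of $U^{t'}$ coming from $\mathcal S'$ is harmless. On $|s|\le0.93|t'|^{1/4}$, each of its derivatives is $O(\exp(-c|t'|^{-1/2}))$. Since $a_j(t_1)=0$ and $j<N$,
\begin{equation}\label{eq:coeff}
|a_j(t)|\le C|t|^{(N-j)/2}.
\end{equation}
At $t=t_0$ this is the bound for $\alpha$ and $\beta$.

For an even solution $G$ of the heat equation, let
\[
\mathcal RG=G-\sum_{j<n}\partial_s^jG(0,0)\frac{P_j}{j!}
\]
be its Taylor remainder at $(0,0)$. Then
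\[
F=\sum_{j<n}a_j(t)\frac{P_j}{j!}+\mathcal RU+\int_{t_0}^t\mathcal RU^{t'}dt' .
\]
We estimate the three terms at a point with $|s|\le0.93|t|^{1/4}$. The first is $O(\varrho^N)$ by \eqref{eq:coeff}. By scaling, with $\kappa=\varrho/\sqrt{|t_0|}$,
\[
|\mathcal RU|\le C|t_0|^{(N-1/4)/2}\min(\kappa^n,\kappa^{n-2})\le C\varrho^{N-1/4}.
\]
For the third term we claim that $|\mathcal RU^{t'}|\le C\varrho^N/|t'|$. If $|t'|\ge2\varrho^2$, Taylor's theorem at scale $\sqrt{|t'|}$ bounds the remainder by $C|t'|^{N/2-1}(\varrho^2/|t'|)^{n/2}$, which suffices because $n\geq N$. If $|t'|\le2\varrho^2$, then $U^{t'}$ and each subtracted term separately satisfy the claimed bound. So the third term is $O(\varrho^N\log(1/|t|))$. As $|t|\ge c\varrho^4$, we conclude that $|F|\le C\varrho^{N-1/4}$.

Now apply parabolic estimates on backward cylinders of radius $\sqrt{|t|}$, on which $\varrho$ changes by a bounded factor. The initial data satisfy the corresponding bounds, so cylinders meeting $t=t_0$ are allowed. The $W^{2,p}$ estimate gives \eqref{eq:neckest} for $j=1$, along with scaled H\"older bounds for $Q_s$ and $\Phi_s$. The scaled H\"older norm of $\mathcal S$ is then also $O(\varrho^N/|t|)$, and the Schauder estimate gives the case $j=2$.

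Finally, in the region of \eqref{eq:overlap}, $\varrho$ and $|s|$ are comparable to $|t|^{1/4}$. There \eqref{eq:neckest} shows that $|Q|$, $w$ and $\Phi$ equal $s^4$, $4|s|^3$ and $16ks^6$, up to factors $1+O(|t|^{3/16})$. It also shows that $\sqrt{|t|}\,|w_s|/w$ and $\sqrt{|t|}\,|\Phi_s|/A$ are $O(|t|^{3/16})$. Since $r$ is comparable to $|t|^{-1/2}$, and $D$ is $\sqrt{|t|}\,\partial_s$ times a bounded factor, \eqref{eq:overlap} follows from Lemma \ref{lem:flux}.
\end{proof}

\subsection{Cap/inner region}
By (C) and \eqref{eq:overlap}, the bound $|\eta|+|D\eta|\le|t|^\theta$ holds on the enlarged cap $Q\le-|t|/20$. We cover the cap by two kinds of charts.

A \textit{pole chart} at time $t_*$ uses $y\in\R^5$ and $\tau$, ranging over a bounded set. Here $|y|^2=q/A_*$, $\tau=(t-t_*)/A_*$, and $A_*=16|2t_*|^{3/2}$.

An \textit{outer chart} at a point $(Q_*,t_*)$ with $r_*\ge1$ uses the coordinates $(Q-Q_*)/\sqrt{A_*q_*}$ and $(t-t_*)/q_*$, on a backward cylinder of small fixed size. Here $A_*$ and $q_*$ are the values at that point.

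In both cases, spatial differentiation is comparable to $D$.

\begin{lem}\label{lem:reg}
In these charts, at points of the cap, every derivative of $\eta$ is $O(|t|^\theta)$. In a pole chart,
\begin{equation}\label{eq:inner}
\eta_\tau=L\eta+O(|t|^{2\theta}).
\end{equation}
On the part of the cap where $r\ge1$, at fixed $Q$,
\begin{equation}\label{eq:outer}
|\eta_t-w^2\eta_{QQ}|\le C|t|^\theta r^{-1/2}q^{-1}.
\end{equation}
\end{lem}

\begin{proof}
If $A$ were constant, $\eta=0$ would be an exact solution. In a pole chart, $A/A_*=1+O(|t|^{1/2})$ with all derivatives. So $\eta=0$ solves \eqref{eq:pole} up to an error $O(|t|^{1/2})$.

For $r\ge1$, substitute \eqref{eq:eta} into \eqref{eq:cap}. Divide the first equation by $A^{1/2}\bar w\sigma$ and the second by $A\sigma^{3/2}$, and multiply both by $q$. Each derivative falling on $A$ contributes a factor $O(|t|^{-1})$. By Lemma \ref{lem:flux} and $q\le2|t|$, the terms not involving $\eta$ are
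\[
O\big(A/|t|+Aq/t^2\big)=O(|t|^{1/2}).
\]
For the other terms, note that $qw^2\partial_Q^2$ is a bounded multiple of $D^2$ to leading order, while $qw^2\cdot q^{-1}\partial_Q=O(r^{-1/2})D$ and $qw^2\cdot q^{-2}=O(r^{-1})$. The terms of \eqref{eq:cap} which are nonlinear in $\Phi$ have coefficients $O(r^{-1/2})$ or smaller in the same sense. Therefore
\begin{equation}\label{eq:structure}
q(\eta_t-w^2\eta_{QQ})=r^{-1/2}\,\mathsf B\cdot(\eta,D\eta,D^2\eta_2)+O(|t|^{1/2}).
\end{equation}
The matrix $\mathsf B$ is a smooth function of position, $\eta$ and $D\eta$, bounded with all derivatives in the outer charts. The term $D^2\eta_2$ occurs only in the first component on the right.

So in every chart, $\eta$ solves a uniformly parabolic triangular system. The diagonal principal coefficient depends only on position and $\eta_1$, and is within $O(|t|^\theta)$ of a smooth function. The lower order terms are $O(|t|^\theta)$, and the initial data are $O(|t_0|^\theta)$ with all derivatives. Apply the $W^{2,p}$ estimate to $\eta_2$ and then to $\eta_1$, and then the Schauder estimates repeatedly in the same order. This bounds all derivatives by $C|t|^\theta$.

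The nonlinear terms in a pole chart are now $O(|t|^{2\theta})$, which gives \eqref{eq:inner}. Since $r^{-1/2}\ge c|t|^{1/4}$, \eqref{eq:structure} gives \eqref{eq:outer}.
\end{proof}

\begin{lem}\label{lem:barrier}
On the cap, $|\eta|\le C|t|^\theta(1+r)^{-1/8}$.
\end{lem}

\begin{proof}
Let $\Gamma=|Q|^\theta r^{-1/8}$. At fixed $Q$ we have $q_t=-2$, so $\Gamma_t=\Gamma/(4q)$. Also $w^2|\Gamma_{QQ}|\le C\Gamma/(rq)$. Hence, for a fixed large $K$,
\[
\Gamma_t-w^2\Gamma_{QQ}\ge\frac\Gamma{8q}\qquad\text{on the region } \{r\ge K,\ Q\le-\tfrac12|t|\}.
\]
We check that $|\eta|\le C\Gamma$ on the parabolic boundary of this region. On $r=K$ this follows from (C). At $t=t_0$ it follows from the choice of initial data. On $Q=-\frac12|t|$ it follows from \eqref{eq:overlap}, since $\Gamma\ge c|t|^{\theta+1/16}$ and $\theta+\frac1{16}<\frac3{16}$.

By \eqref{eq:outer} and the maximum principle, $|\eta|\le C\Gamma$ throughout the region. The rest of the cap is covered by (C) where $r\le K$, and by \eqref{eq:overlap} where $Q\ge-\frac12|t|$.
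\end{proof}

\begin{lem}\label{lem:tip}
For every $\varepsilon>0$, if $|t_0|$ is small enough, then $|\eta|+|D\eta|\le\varepsilon|t|^\theta$ on the cap.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reg}, \eqref{eq:overlap} and interpolation, it is enough to bound $|\eta|$. Suppose the bound fails. Then there are flows satisfying our hypotheses, with $t_0^n\to0$, and times $t^n\in[t_0^n,t_1^n]$, such that $|\eta|\ge\varepsilon|t^n|^\theta$ at some point $r_n$. By Lemma \ref{lem:barrier}, the $r_n$ are bounded.

Consider $|t^n|^{-\theta}\eta$ in pole charts at time $t^n$. Since $A_*/|t^n|\to0$, we have $t/t^n\to1$ on bounded ranges of $\tau$. By Lemmas \ref{lem:reg} and \ref{lem:barrier}, a subsequence converges locally smoothly to a nonzero solution of
\[
\eta^\infty_\tau=L\eta^\infty,\qquad|\eta^\infty|\le C(1+r)^{-1/8}.
\]
It is defined on a closed interval containing $0$, with endpoints $\tau_-\le\tau_+$ equal to the limits of the rescaled times $t_0^n$ and $t_1^n$.

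If $\tau_-=-\infty$, then $\eta^\infty$ takes values in $E$ by Proposition \ref{prop:liouville}. If $\tau_-$ is finite, then $\eta^\infty(\tau_-)\in E$ by the choice of initial data. In that case $\eta^\infty$ takes values in $E$ by uniqueness of bounded solutions.

If $\tau_+$ is finite, the condition $\Xi=0$ gives $\eta^\infty(\tau_+)=\ell(\eta^\infty(\tau_+))=0$. If $\tau_+=\infty$, then $\eta^\infty$ is a bounded forward solution in $E$, where $L$ has only positive eigenvalues. In either case $\eta^\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Since $\sqrt{|t|}\ge c\varrho^2$ in the neck, \eqref{eq:neckest} bounds the four quantities in (N) by $C\varrho^{23/4}$, $C\varrho^{15/4}$, $C\varrho^6$ and $C\varrho^{19/4}$. For small $|t_0|$ these are less than half of the bounds in (N). Lemma \ref{lem:tip} improves (C). At $t=t_0$ it also shows that $e=|t_0|^{-\theta}\ell(\eta)$ is as small as we like. Together with Lemma \ref{lem:neck}, this gives $|\xi|\le\frac12$.

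The sectional curvatures and the torsion are given by
\[
\frac1q-\frac{w^2}{4q^2},\qquad \frac{w^2}{4q^2}-\frac{w_s}{2q},\qquad u=\frac{\Phi_s}q .
\]
By \eqref{eq:neckest}, $|\Rm|+|H|^2\le C/|t|$ in the neck. On the cap, Lemma \ref{lem:reg} gives $|\Rm|+|H|^2\le C/(q+A)$. Here we use the formulas above where $r\geq1$, and those following \eqref{eq:pole} where $r\le1$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t_0$ as in Proposition \ref{prop:apriori}. Let $\Omega$ be the set of pairs $(\xi,t_1)$, with $|\xi|<1$ and $t_1\in[t_0,0)$, for which the flow is admissible on $[t_0,t_1]$. It is relatively open in $\R^7\times E\times[t_0,0)$, it contains $(0,t_0)$, and $\Xi$ is continuous on it.

For each $T\in[t_0,0)$, the zero set of $\Xi$ in $\Omega\cap\{t_1\le T\}$ is compact. To see this, let a sequence of zeros converge to $(\xi,t_1)$. The curvature bound of Proposition \ref{prop:apriori} and continuous dependence show that the flow with parameter $\xi$ exists on $[t_0,t_1]$. The improved inequalities pass to the limit, and they keep $\phi_s$ positive on the cap by \eqref{eq:eta}. So $(\xi,t_1)\in\Omega$.

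By homotopy invariance, the Brouwer degree of $\Xi(\cdot,t_1)$ on the slice of $\Omega$ at $t_1$ does not depend on $t_1$. It equals $1$, since $\Xi(\cdot,t_0)$ is the identity. Thus $\Xi(\cdot,t_1)$ has a zero for every $t_1\in[t_0,0)$. Let $t_1\to0$ and take a convergent subsequence of these zeros. By the same limiting argument, the flow with the limit parameter exists on $[t_0,0)$. It satisfies (N), (C), \eqref{eq:neckest}, the bounds of Lemma \ref{lem:reg}, and $|\Rm|+|H|^2\le C|t|^{-3/2}$.

In pole charts at times $t_*\to0$, we have $\eta\to0$ with all derivatives on every bounded set. So the rescaled flows, written at fixed $q$, converge smoothly to the stationary solution $(\bar w,\bar\Phi)$. The radial vector field relating this gauge to \eqref{eq:flow} is a local expression in $X$ and $\Pi$, so it converges too. This proves (b) at one pole, and reflection gives the other. Since the soliton has nonzero curvature and torsion at its origin, (a) follows.

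On $|s|\le K\sqrt{|t|}$, for any fixed $K$, \eqref{eq:neckest} gives $q/|t|\to2$ and $|t|u^2\to0$. Interior estimates for \eqref{eq:neck} make this convergence smooth, which proves (c).
\end{proof}

\section{Negatively Curved Singularity Models}

The solitons of \cite{PR} have positive curvature. This is no longer true near the critical parameter $\lambda=0$. The reason is the spiral found in \cite[Lemma 2.7]{CW}.

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Consider the soliton $(g_0,H_0)$, and the variables $x,z,p$ of \eqref{eq:xzp}. The constant $4$ in \eqref{eq:sol} and \eqref{eq:xzp} is now replaced by $0$, so that
\[
\dot z=pz,\qquad \dot p=1-3z^2-p(2x-p),\qquad (3x-p)^2=2x^2+2+z^2 .
\]
By \cite[Lemma 2.7 and Proposition 2.8]{CW}, $(x,z,p)\to(1/\sqrt3,1/\sqrt3,0)$ at infinity. Near this point the last equation determines $x$ as a function of $(z,p)$, with $7\,dx=dz+3\,dp$ at the point itself.

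The resulting planar system has eigenvalues $(-1\pm i\sqrt5)/\sqrt3$ at the equilibrium, and our orbit is not constant. So it winds around the equilibrium infinitely often, and $x-1/\sqrt3$ changes sign infinitely often. In particular $\phi_{ss}>0$ at some point, where
\[
\Ric(\partial_s,\partial_s)=-2\phi_{ss}/\phi<0 .
\]
By continuous dependence on $\lambda$, the same holds for $g_\lambda$ when $\lambda$ is near $0$. The theorem now follows from parts (a) and (b) of Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
The compact soliton in the classification of \cite{CW}, the Bismut-flat $S^3$, is never a singularity model. If it were, the manifold would be $S^3$ and $A_i^{-1}\int H$ would have a finite nonzero limit along a sequence of scales $A_i\to0$. This is impossible because $\int H$ is constant in time.

Among the solitons classified in \cite{CW}, we leave undecided only $\lambda=0$ and the discrete set $\Lambda$. For $\lambda\in\Lambda$ the operator $L$ has a decaying kernel, and for $\lambda=0$ the end is conical, so our argument does not apply to them. The flows constructed here depend on tuning finitely many parameters, and we do not claim that these singularities are stable.
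\end{rmk}

\end{document}
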